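\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\tl}{{\tilde\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSE}{\operatorname{MSE}}

\title{Deviation optimality of $Q$-aggregation\\ by projection of a noiseless target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In regression with fixed design and sub-Gaussian noise, $Q$-aggregation performs almost as well as the best function in a finite dictionary, with high probability and in expectation. We give a short proof of this theorem of Dai, Rigollet and Zhang, with its original constants and for all of its priors, penalties and tuning parameters. Once the noise is absorbed into the prior, the estimator becomes a penalized projection of a deterministic point, and the oracle inequality is a form of Thales' theorem. The only probabilistic input is that the new prior has expected mass at most one. The same argument covers approximate minimizers, and hence greedy model averaging.
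\end{abstract}

\section{Introduction}\label{SECintro}

Model selection aggregation, in the form studied by \citet{Nem00} and \citet{Tsy03}, asks how well one can compete with the best of $M$ given functions $f_1,\dots,f_M$. We observe
\[
Y_i=\eta(x_i)+\xi_i,\qquad i=1,\dots,n,
\]
at deterministic points $x_1,\dots,x_n$, where $\eta$ is unknown and the noise has level $\sigma^2$. The loss of an estimator $\hat\eta$ is $\MSE(\hat\eta)=n^{-1}\sum_i(\hat\eta(x_i)-\eta(x_i))^2$. The aim is an oracle inequality
\[
\MSE(\hat\eta)\le\min_j\MSE(f_j)+C\sigma^2\,\frac{\log(M/\delta)}{n}
\]
that holds with probability at least $1-\delta$ and has leading constant one.

Exponential weights attain the corresponding bound in expectation for Gaussian noise [\citet{DalTsy08}], but \citet{DRZ12} showed that they fail in deviation. In the same paper, building on \citet{Rig12}, they proved that \emph{$Q$-aggregation} succeeds. This method minimizes a criterion $Q$ that combines the loss of an average, the average of the losses (with weight $\nu$) and an entropic penalty; a criterion of this type appears earlier in \citet{Aud04}. Their main result, Theorem~3.1, is deduced from a version for approximate minimizers, Theorem~4.1. The proof uses an interpolation identity for the risk, an exponential moment lemma for a data-dependent remainder, and three variance identities.

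Later work has treated random design [\citet{LecRig14,HRW26}], affine estimators [\citet{DRXZ14,Bel18a}] and localized complexities [\citet{MVZ23}]. The shortest argument that we know is that of \citet[Proposition~3.2]{Bel18a}, reproduced in \citet{BelYan19}. It rewrites the first order optimality condition, through a bias--variance decomposition, as an average of noise terms with negative quadratic corrections. The largest of these terms is then controlled. That argument is written for exact minimizers, $\nu=1/2$, no entropic penalty and comparison with a single $f_j$. Its extension in Theorem~5.1 of the same paper allows a linear penalty.

Both of these proofs first use optimality and then have to offset the resulting noise term by variance terms. We dispose of the noise before using optimality. It enters $Q$ linearly in the weights, as does the logarithm of the prior, so it can be regarded as part of the prior. The outcome is easiest to describe for $\nu=1/2$. Let $g$ be the function with which we compete, and let $z=2\eta-g$ be its mirror image through $\eta$. Then, for weight vectors $\mu$,
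\begin{equation}\label{EQpicture}
Q(\mu)=\frac12\Bigl\|\sum_j\mu_jf_j-z\Bigr\|^2+(\text{entropic penalty of $\mu$ relative to $w$})+\text{constant},
\end{equation}
where $w$ is a random prior of expected mass at most one. Without the penalty, the estimator would be the projection of $z$ onto a convex set containing $g$. It would see the segment $[g,z]$ under a right or obtuse angle, so by Thales' theorem it would lie in the ball with diameter $[g,z]$. The center of this ball is $\eta$, so the estimator would be at least as close to $\eta$ as $g$ is. Restoring the penalty costs at most its value at the weights of $g$, which is deterministic, minus its minimum, which is controlled by the mass of $w$.

Section~\ref{SECmain} turns this picture into a proof of the full theorem. The proof expands $Q$ once and restricts it to one segment. It needs no auxiliary lemma and no bias--variance decomposition, and there is no noise term left to offset. Section~\ref{SECalg} states the results for approximate and greedy minimizers, which are proved in the Appendix.

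The individual tools are known. The segment joining the estimator to its competitor is used by \citet{DRZ12}, and the exponentials that define $w$ occur in the proof of their Lemma~A.1. Moving a linear term into a prior is a standard PAC-Bayesian device [\citet{Cat04}]. The obtuse angle property is the usual source of leading constant one for least squares on convex sets [see \citet{Bel18b}]. A different reflection, that of the estimator through the data, appears in the duality theory of \citet{DHYZ14}, who take their risk bound from \citet{DRZ12}. Our contribution is the representation~\eqref{EQpicture}, which we have not seen elsewhere, and the shorter proof that it gives. The theorems themselves are those of \citet{DRZ12}.

\medskip
\noindent\textsc{Notation.}
Functions are identified with their vectors of values at the design points, so that $Y=\eta+\xi$ in $\R^n$. We write $\langle f,g\rangle=n^{-1}\sum_if(x_i)g(x_i)$ and $\|f\|^2=\langle f,f\rangle$; thus $\MSE(f)=\|f-\eta\|^2$. The set of probability vectors in $\R^M$ is $\Lambda$, and its vertices are $\ee^{(1)},\dots,\ee^{(M)}$. For $\mu\in\Lambda$ we put $\ff_\mu=\sum_j\mu_jf_j$.

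\section{Oracle inequalities for the $Q$-aggregate}\label{SECmain}

Let $\rho:[0,1]\to\R$ be such that $\rho(t)\ge t$ and $t\mapsto t\log\rho(t)$ is convex. For $\mu\in\Lambda$ and a vector $w$ with positive entries, not necessarily of sum one, define
\[
\cK_\rho(\mu,w)=\sum_{j=1}^M\mu_j\log\frac{\rho(\mu_j)}{w_j},
\]
where terms with $\mu_j=0$ are zero. This is a convex function of $\mu$. Fix a prior $\pi\in\Lambda$. An index with $\pi_j=0$ carries an infinite penalty and can be deleted, so we assume that every $\pi_j$ is positive. For $\nu\in(0,1)$ and $\beta>0$, put $\tau=\beta/n$ and
\begin{align*}
Q(\mu)&=(1-\nu)\|Y-\ff_\mu\|^2+\nu\sum_{j=1}^M\mu_j\|Y-f_j\|^2+\tau\cK_\rho(\mu,\pi),\\
R(\mu)&=(1-\nu)\MSE(\ff_\mu)+\nu\sum_{j=1}^M\mu_j\MSE(f_j)+\tau\cK_\rho(\mu,\pi).
\end{align*}
The \emph{$Q$-aggregate} is $\ff_\tl$, where $\tl$ is any measurable minimizer of $Q$ over $\Lambda$.

Throughout the paper, we assume that
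\begin{equation}\label{EQsubg}
\E\exp\Bigl(\sum_{i=1}^nt_i\xi_i\Bigr)\le\exp\Bigl(\frac{\sigma^2}{2}\sum_{i=1}^nt_i^2\Bigr)\qquad\text{for all }t\in\R^n.
\end{equation}
This holds in particular if the $\xi_i$ are independent and sub-Gaussian with variance proxy $\sigma^2$.

\begin{theorem}[Dai, Rigollet and Zhang, Theorem 3.1]\label{THmain}
Let $\nu\in(0,1)$ and $\beta\ge2\sigma^2/\min(\nu,1-\nu)$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\MSE(\ff_\tl)\le\inf_{\lambda\in\Lambda}R(\lambda)+\frac\beta n\log\frac1\delta .
\]
In addition, $\E\MSE(\ff_\tl)\le\inf_{\lambda\in\Lambda}R(\lambda)$.
\end{theorem}

\begin{proof}
Fix a deterministic $\lambda\in\Lambda$. Subtracting $\ff_\lambda$ from $Y$, from $\eta$ and from every $f_j$ leaves $\xi$, $Q$, $R$ and $\MSE(\ff_\tl)$ unchanged, so we may assume that $\ff_\lambda=0$.

\smallskip
\emph{Change of prior.} Let $m=\min(\nu,1-\nu)$, and define
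\[
w_j=\pi_j\exp\Bigl(\frac{2\langle\xi,f_j\rangle-m\|f_j\|^2}{\tau}\Bigr),\qquad W=\sum_{j=1}^Mw_j .
\]
By~\eqref{EQsubg}, $\E w_j\le\pi_j\exp\{(2\sigma^2/\beta-m)\|f_j\|^2/\tau\}\le\pi_j$, so $\E W\le1$. Expanding the squares in $Q$ gives
\begin{equation}\label{EQrep}
Q(\mu)=\|Y\|^2-2\langle\eta,\ff_\mu\rangle+(1-\nu)\|\ff_\mu\|^2+G(\mu),
\end{equation}
with the convex penalty
\[
G(\mu)=(\nu-m)\sum_{j=1}^M\mu_j\|f_j\|^2+\tau\cK_\rho(\mu,w).
\]
Since $\ff_\lambda=0$, we have $G(\lambda)=R(\lambda)-\|\eta\|^2$. Since $\rho(t)\ge t$ and the Kullback--Leibler divergence of $\mu$ from $w/W$ is nonnegative,
\begin{equation}\label{EQgibbs}
\cK_\rho(\mu,w)\ge-\log W.
\end{equation}
As $m\le\nu$ and $\|\cdot\|^2$ is convex, it follows that $G(\tl)\ge(\nu-m)\|\ff_\tl\|^2-\tau\log W$.

\smallskip
\emph{Projection.} For $\theta\in(0,1)$, let $\lambda_\theta=(1-\theta)\tl+\theta\lambda$, so that $\ff_{\lambda_\theta}=(1-\theta)\ff_\tl$. By~\eqref{EQrep} and the convexity of $G$,
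\begin{equation}\label{EQsegment}
\frac{Q(\lambda_\theta)-Q(\tl)}{\theta}\le2\langle\eta,\ff_\tl\rangle-(2-\theta)(1-\nu)\|\ff_\tl\|^2+G(\lambda)-G(\tl).
\end{equation}
The left-hand side is nonnegative. Let $\theta\to0$, and insert the value of $G(\lambda)$ and the lower bound on $G(\tl)$ to get
\[
\|\eta\|^2-2\langle\eta,\ff_\tl\rangle+(2-\nu-m)\|\ff_\tl\|^2\le R(\lambda)+\tau\log W .
\]
As $m\le1-\nu$, the coefficient $2-\nu-m$ is at least one. Therefore
\begin{equation}\label{EQpathwise}
\MSE(\ff_\tl)\le R(\lambda)+\tau\log W .
\end{equation}
Hence $\E\exp\{\MSE(\ff_\tl)/\tau\}\le\exp\{R(\lambda)/\tau\}$. Take the infimum over $\lambda$. Markov's inequality gives the first claim, and Jensen's inequality gives the second.
\end{proof}

Evaluating $R$ at the vertices of $\Lambda$ gives the bound for model selection aggregation.

\begin{cor}
In the setting of Theorem~\ref{THmain}, with probability at least $1-\delta$,
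\[
\MSE(\ff_\tl)\le\min_j\Bigl\{\MSE(f_j)+\frac\beta n\log\frac{\rho(1)}{\pi_j\delta}\Bigr\}.
\]
The right-hand side with $\delta=1$ bounds $\E\MSE(\ff_\tl)$.
\end{cor}

\begin{rem}
For $\nu=1/2$, identity~\eqref{EQrep} reads
\[
Q(\mu)=\tfrac12\|\ff_\mu-2\eta\|^2+\tau\cK_\rho(\mu,w)+\|Y\|^2-2\|\eta\|^2 ,
\]
which is~\eqref{EQpicture} with the origin at $g=\ff_\lambda$. In these coordinates, Thales' theorem is the identity $\langle f,f-2\eta\rangle=\|f-\eta\|^2-\|\eta\|^2$.
\end{rem}

\begin{rem}
Each part of the condition on $\beta$ has one role. The inequality $m\ge2\sigma^2/\beta$ keeps the expected mass of $w$ at most one. The inequality $m\le\nu$ says that the linear part of $Q$ can supply the terms $m\|f_j\|^2$ that go into $w$. The inequality $m\le1-\nu$ says that enough of $Q$ remains for the projection step.
\end{rem}

\section{Algorithms}\label{SECalg}

An algorithm usually stops short of the minimum of $Q$. In the proof above, minimality was used only to give a sign to the left-hand side of~\eqref{EQsegment}, so this is the only place where an optimization error enters.

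\subsection{Approximate minimizers}

Let
\[
V(\mu)=\sum_{j=1}^M\mu_j\|f_j-\ff_\mu\|^2=\sum_{j=1}^M\mu_j\|f_j\|^2-\|\ff_\mu\|^2 .
\]
Following \citet{DRZ12}, we consider measurable weights $\tl\in\Lambda$ such that, for given $\eps_V,\eps\ge0$,
\begin{equation}\label{EQapprox}
Q(\tl)\le Q(\mu)+\eps_VV(\mu)+\eps\qquad\text{for all }\mu\in\Lambda .
\end{equation}
Suppose that $\nu+\eps_V<1$. Call $\theta$ \emph{admissible} if $\eps_V/(\nu+\eps_V)<\theta<1$. These are exactly the values in $(0,1]$ for which
\begin{equation}\label{EQm}
m(\theta)=\min\Bigl\{\nu-\eps_V\frac{1-\theta}{\theta},\ (1-\theta)(1-\nu-\eps_V)\Bigr\}
\end{equation}
is positive.

\begin{theorem}[Dai, Rigollet and Zhang, Theorem 4.1]\label{THapprox}
Let $\tl$ satisfy~\eqref{EQapprox}, where $\nu>0$ and $\nu+\eps_V<1$. Let $\theta$ be admissible and $\beta\ge2\sigma^2/m(\theta)$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
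\[
\MSE(\ff_\tl)\le\inf_{\lambda\in\Lambda}\bigl\{R(\lambda)+\eps_VV(\lambda)\bigr\}+\frac\eps\theta+\frac\beta n\log\frac1\delta .
\]
The right-hand side with $\delta=1$ bounds $\E\MSE(\ff_\tl)$.
\end{theorem}

The proof is in Appendix~\ref{APPapprox}.

\subsection{Greedy minimizers}

Take $\rho\equiv1$ and $\alpha_k=2/(k+1)$. Consider any sequence of measurable weights in $\Lambda$ such that
\begin{equation}\label{EQgreedy}
Q(\lambda^{(k)})\le\min_jQ\bigl((1-\alpha_k)\lambda^{(k-1)}+\alpha_k\ee^{(j)}\bigr),\qquad k\ge1 .
\end{equation}
The starting point plays no role because $\alpha_1=1$. The algorithm GMA-0 of \citet{DRZ12} moves to the best of the $M$ points on the right-hand side. Its variant GMA-0$_+$ then minimizes $Q$ over all weights supported on the indices chosen so far. Both satisfy~\eqref{EQgreedy}, and both use at most $k$ functions after $k$ steps.

\begin{theorem}[Dai, Rigollet and Zhang, Theorem 4.2]\label{THgreedy}
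Let $\nu\in(0,1)$, $k\ge2$ and $\eps_V=4(1-\nu)/(k+3)$. Let $\beta\ge\inf_\theta2\sigma^2/m(\theta)$, where $\theta$ ranges over the admissible values. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\MSE(\ff_{\lambda^{(k)}})\le\min_j\Bigl\{\MSE(f_j)+\frac\beta n\log\frac1{\pi_j\delta}\Bigr\}.
\]
The right-hand side with $\delta=1$ bounds $\E\MSE(\ff_{\lambda^{(k)}})$.
\end{theorem}

The deduction from Theorem~\ref{THapprox} is that of \citet{DRZ12}, who adapt the argument of \citet{Jon92}. We claim no simplification of this step, and include it in Appendix~\ref{APPgreedy} to keep the paper self-contained.

\begin{rem}
The original statement writes the infimum over $\theta\in(0,1]$. We read it over the admissible values, since its proof invokes the result for approximate minimizers, which is stated for those values. For $\nu=1/2$, the choice $\theta=2/(\sqrt{k+3}+2)$ gives the threshold $4\sigma^2/(1-2/\sqrt{k+3})$ reported there.
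\end{rem}

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{THapprox}}\label{APPapprox}

Fix a deterministic $\lambda\in\Lambda$. Since $V$ is also invariant under translation, we may again assume that $\ff_\lambda=0$. Define $w$, $W$, $G$ and $\lambda_\theta$ as in the proof of Theorem~\ref{THmain}, now with $m=m(\theta)$ and with $\theta$ fixed. As $2\sigma^2/\beta\le m\le\nu$, we still have $\E W\le1$, $G(\lambda)=R(\lambda)-\|\eta\|^2$ and \eqref{EQrep}--\eqref{EQsegment}. None of these facts used the minimality of $\tl$.

Write $S=\sum_j\tl_j\|f_j\|^2$. By~\eqref{EQapprox}, the left-hand side of~\eqref{EQsegment} is at least $-(\eps_VV(\lambda_\theta)+\eps)/\theta$, where
\[
V(\lambda_\theta)=(1-\theta)S+\theta V(\lambda)-(1-\theta)^2\|\ff_\tl\|^2 .
\]
By~\eqref{EQgibbs}, $G(\tl)\ge(\nu-m)S-\tau\log W$. Thus~\eqref{EQsegment} gives
\begin{multline*}
\|\eta\|^2-2\langle\eta,\ff_\tl\rangle
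+\Bigl[\nu-m-\eps_V\frac{1-\theta}{\theta}\Bigr]S
+\Bigl[(2-\theta)(1-\nu)+\eps_V\frac{(1-\theta)^2}{\theta}\Bigr]\|\ff_\tl\|^2\\
\le R(\lambda)+\eps_VV(\lambda)+\frac\eps\theta+\tau\log W .
\end{multline*}
By~\eqref{EQm}, the first bracket is nonnegative, and the two brackets add up to
\[
1+(1-\theta)(1-\nu-\eps_V)-m\ge1 .
\]
Since $S\ge\|\ff_\tl\|^2$, we obtain
\[
\MSE(\ff_\tl)\le R(\lambda)+\eps_VV(\lambda)+\frac\eps\theta+\tau\log W .
\]
Both claims follow from this inequality as they did from~\eqref{EQpathwise}.\qed

\subsection{Proof of Theorem~\ref{THgreedy}}\label{APPgreedy}

Fix the data and any $\mu\in\Lambda$. Put $B=(1-\nu)V(\mu)$ and $d_\ell=Q(\lambda^{(\ell)})-Q(\mu)$. For $\rho\equiv1$, the function $\lambda\mapsto Q(\lambda)-(1-\nu)\|\ff_\lambda\|^2$ is affine. Bounding the minimum in~\eqref{EQgreedy} by the average with weights $\mu_j$ therefore gives
\[
Q(\lambda^{(\ell)})\le Q\bigl((1-\alpha_\ell)\lambda^{(\ell-1)}+\alpha_\ell\mu\bigr)+\alpha_\ell^2B .
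\]
By the convexity of $Q$, we get $d_\ell\le(1-\alpha_\ell)d_{\ell-1}+\alpha_\ell^2B$. This implies $d_\ell\le4B/(\ell+3)$ for all $\ell\ge1$. Indeed, $d_1\le B$, and for $\ell\ge2$, by induction,
\[
\frac{4B}{\ell+3}-d_\ell\ge\frac{4B}{\ell+3}-\frac{\ell-1}{\ell+1}\cdot\frac{4B}{\ell+2}-\frac{4B}{(\ell+1)^2}
=\frac{4B(\ell-1)}{(\ell+1)^2(\ell+2)(\ell+3)}\ge0 .
\]
Hence $\lambda^{(k)}$ satisfies~\eqref{EQapprox} with $\eps=0$ and $\eps_V=4(1-\nu)/(k+3)$, and $\nu+\eps_V<1$ because $k\ge2$.

The function $m(\theta)$ is continuous and positive on the admissible interval and tends to zero at both ends, so the infimum in the condition on $\beta$ is attained. Apply Theorem~\ref{THapprox} at a value of $\theta$ that attains it, and restrict $\lambda$ to the vertices, where $V=0$.\qed

\end{document}
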